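\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tO}{\widetilde{O}}

\title{A Short Proof of the Separation between\\ Deterministic and Randomized Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukhopadhyay and Sanyal showed that the pointer function $F$ of G\"o\"os, Pitassi and Watson satisfies $R_1(F)=\tO(\sqrt{D(F)})$ and $R_0(F)=\tO(D(F)^{3/4})$. Ambainis et al.\ showed that a variant $G$ satisfies $R_0(G)=\tO(\sqrt{D(G)})$, which implies both separations. We give a shorter proof of this stronger result. The algorithm repeats a single step: it reads one random cell of a column or, rarely, the whole column. Its analysis consists of the identity $z+(N-z)=N$ and a harmonic sum. The same accounting gives short proofs of both bounds for the original function $F$. None of the algorithms has phases or a subroutine that must succeed with high probability.
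\end{abstract}

\section{Introduction}

A decision tree evaluates a Boolean function by reading input bits adaptively, and pays only for the bits it reads. Write $D(f)$, $R_0(f)$ and $R_1(f)$ for the cost of evaluating $f$ deterministically, with zero error, and with one-sided error. For total functions, the last two kinds of algorithm save at most a square root: $D(f)\le R_0(f)^2$ \cite{BI,HH,Tar} and $D(f)=O(R_1(f)^2)$ \cite{Nis}. Saks and Wigderson \cite{SW} proved that the binary NAND tree has $R_0=\Theta(D^{0.753\ldots})$ and conjectured that no function has a larger gap.

Two independent papers disproved the conjecture in 2015. Both start from the pointer function $F$ of G\"o\"os, Pitassi and Watson \cite{GPW}.
\begin{enumerate}
\item Mukhopadhyay and Sanyal \cite{MS} proved $R_1(F)=\tO(\sqrt{D(F)})$ and $R_0(F)=\tO(D(F)^{3/4})$. Radhakrishnan and Sanyal \cite{RS} showed that the second bound is tight up to logarithms. A journal version is \cite{MRS}; our comparisons are with the arXiv text of \cite{MS}.
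\item Ambainis et al.\ \cite{ABB} added back pointers to the function and obtained $R_0=\tO(\sqrt D)$. Theirs is the simplest earlier proof we know that one function achieves both separations of \cite{MS}. Their algorithm maintains a bound on the number of zeros in its current column. It halves this bound in each phase, using a sampling test that must succeed with high probability on every column tested.
\end{enumerate}
Recently, Ambainis, Iraids and Kokainis \cite{AIK} and Ben-David and Kothari \cite{BK} obtained quadratic separations even between bounded-error complexity and certificate complexity. Certificate complexity is a lower bound on $R_0$, so these examples do not give the zero-error separation.

\subsection{Query Models}

\paragraph{Deterministic query complexity.} $D(f)$ is the least depth of a decision tree computing $f$.

\paragraph{Randomized query complexity.} $R_0(f)$ is the least worst-case expected number of queries of a randomized algorithm that is always correct. $R_1(f)$ is the least worst-case number of queries of one that rejects every $0$-input and accepts every $1$-input with probability at least $2/3$. This is the side on which the $\tO(\sqrt{D})$ algorithm of \cite{MS} errs. For the opposite convention, negate the function, which changes neither $D$ nor $R_0$. Cutting off a zero-error algorithm and applying Markov's inequality gives $R_1(f)\le 3R_0(f)$.

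\subsection{Our results}

We give new proofs of the following two known theorems.

\begin{theorem}\label{thm:G}
There is a family of total Boolean functions $G$, with $D(G)\to\infty$, such that $R_0(G)=\tO(\sqrt{D(G)})$, and hence also $R_1(G)=\tO(\sqrt{D(G)})$.
\end{theorem}

This contains Theorems 1 and 2 of \cite{MS} as they are stated there. That paper proves them for the unmodified pointer function, and we recover this as well.

\begin{theorem}\label{thm:F}
The pointer function $F$ on square matrices satisfies $R_1(F)=\tO(\sqrt{D(F)})$ and $R_0(F)=\tO(D(F)^{3/4})$.
\end{theorem}

An input to $F$ is a matrix with $r\ge2$ rows and $s\ge2$ columns. Each cell holds a bit and a pointer, which is either null or the address of another cell. We call a cell a \emph{zero} or a \emph{one} according to its bit. We have $F=1$ exactly when some column, called the \emph{marked} column, has these properties:
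\begin{enumerate}
\item It consists of ones, and it contains a non-null pointer.
\item Following pointers from its topmost non-null pointer leads through $s-1$ zeros, one in each of the other columns, and the last of these has a null pointer. These zeros form the \emph{chain}.
\end{enumerate}
For $G$ we take $r=2s$ and give each cell a \emph{label} in $\{1,\dots,s\}$ as well. We have $G=1$ exactly when $F=1$ and every zero on the chain is labelled with the index of the marked column. The labels are the back pointers of \cite{ABB}, where this version of the function is mentioned.

A cell is encoded by $O(\log rs)$ bits, with unused codes read as a default value. From now on a query reads a whole cell. Lower bounds then carry over to bit queries unchanged, and upper bounds grow by a factor $O(\log rs)$. Let $H_s=1+\frac12+\dots+\frac1s$. In terms of cell queries we prove the following.

\begin{lemma}\label{lem:D}
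$D(G)\ge s^2$ and $D(F)\ge rs$.
\end{lemma}

\begin{lemma}\label{lem:G}
$R_0(G)\le 2rH_s+r+s=O(s\log s)$.
\end{lemma}

\begin{lemma}\label{lem:F1}
$R_1(F)=O((r+s)\log s)$.
\end{lemma}

\begin{lemma}\label{lem:F0}
$R_0(F)=O((r+s\sqrt r)\log s)$.
\end{lemma}

Theorem~\ref{thm:G} follows from Lemmas~\ref{lem:D} and~\ref{lem:G}, and its proof is complete at the end of Section~\ref{sec:G}. Theorem~\ref{thm:F} follows from Lemmas~\ref{lem:D}, \ref{lem:F1} and~\ref{lem:F0} with $r=s$. The bounds for rectangular matrices are stated, up to logarithms, in \cite{RS}.

The functions and the adversary arguments come from \cite{GPW,ABB}. The two operations of Algorithm~\ref{alg:G}, sampling a column and reading its labels, are those of \cite{ABB}. From \cite{MS} we take the budgeted walk and the covering argument of Section~\ref{sec:F1}, and the comparison of two random columns by their spans in Section~\ref{sec:F0}. What appears to be new is choosing between a cheap and an expensive operation by a biased coin, so that one expectation calculation covers every input. This removes the halving and testing of \cite{ABB}, and the sparsification stage and nested repetitions of \cite{MS}.

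\section{Intuition of the Algorithms}

Each algorithm keeps a set $\C$ of candidates for the marked column. It starts with all the columns and removes some in successive rounds. To \emph{probe} a column is to read a uniformly random cell of it, and to remove the column from $\C$ if that cell is a zero.

Consider $G$, with $N$ candidates left, and a candidate containing $z$ zeros. A probe costs one query and removes $z/r$ candidates on average. Reading the whole column costs $r$ queries and removes at least $N-z$ candidates, because only those named by the labels of its zeros can survive. The yields per query are $z/r$ and $(N-z)/r$, and \emph{their sum does not depend on $z$}. So there is no need to estimate $z$. We simply spend equally on the two operations.

The next claim turns such a yield into a query bound. It is a standard drift argument; compare \cite{KUW,DJW}. For a given round, let $N$ be the size of $\C$ at its start, $Q$ the number of queries it makes, and $X$ the number of columns it removes. A round that outputs an answer is regarded as removing all of $\C$.

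\begin{claim}\label{clm:drift}
Fix an input. Suppose that every round satisfies $\E[Q]\le c\cdot\E[X]/N$, conditioned on any history of the earlier rounds. Then the rounds make at most $cH_s$ queries in expectation.
\end{claim}

\begin{proof}
We have $X/N\le\sum_{N-X<i\le N}1/i$, and these ranges of $i$ are disjoint for different rounds. So on every run, the values $X/N$ add up to at most $H_s$. Now sum the hypothesis over the rounds and take expectations.
\end{proof}

Every round below makes at least one query, counting repeats, so the claim also gives termination with probability $1$.

The algorithms may end by calling \textsc{Verify}$(j)$. This reads column $j$, follows at most $s-1$ pointers, and outputs $1$ exactly when $j$ is marked (for $G$, with the correct labels on the chain). It never accepts a $0$-input. If column $j$ has no zero, it outputs the value of the function, since on a $1$-input only the marked column has no zero. Its cost, at most $r+s$, is paid once and is not included in $Q$.

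\section{Bounding $R_0(G)$ and $D(G)$}\label{sec:G}

\begin{algorithm}[H]
\caption{Zero-error algorithm for $G$}\label{alg:G}
\begin{algorithmic}[1]
\While{$\C\ne\emptyset$}
  \State Let $j$ be any column in $\C$. Toss a coin that shows heads with probability $1/(r+1)$.
  \If{tails} probe $j$.
  \Else
    \State Read column $j$. If it has no zero, output \textsc{Verify}$(j)$ and halt.
    \State Keep in $\C$ only the columns whose indices are labels of zeros in column $j$.
  \EndIf
\EndWhile
\State Output $0$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:G}}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
On a $1$-input the marked column stays in $\C$. A probe cannot remove it, and every column with a zero contains a zero of the chain, whose label names the marked column. Hence the algorithm never errs.

If column $j$ has $z$ zeros, then
\[
\E[Q]=\frac{2r}{r+1},
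\qquad
\E[X]\ \ge\ \frac{r}{r+1}\cdot\frac zr+\frac{1}{r+1}\cdot(N-z)\ =\ \frac{N}{r+1}.
\]
Apply Claim~\ref{clm:drift} with $c=2r$.
\end{proof}

\subsection{The deterministic lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
We may assume that no cell is queried twice. For $G$, the adversary answers the first $s$ queries in each column with a one, a null pointer and an arbitrary label. It answers the $(s+k)$-th query in a column with a zero labelled $k$. This zero points to the most recent earlier zero labelled $k$, or is given a null pointer if there is none.

After fewer than $s^2$ queries, some column $j$ has shown only ones with null pointers and still has an unread cell. Reveal all cells outside column $j$ by the same rule. The zeros labelled $j$ now form a path that visits each other column once and ends in a null pointer. If we fill the rest of column $j$ with zeros, then $G=0$. If we fill it with ones, one pointing to the start of that path and the others having null pointers, then $G=1$. So the value is not yet determined.

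For $F$, answer the first $r-1$ queries in each column with a one and a null pointer. Answer the last with a zero pointing to the previous zero, if any. After fewer than $rs$ queries, some column $j$ has an unread cell, and the same two completions apply.
\end{proof}

\section{Bounding $R_1(F)$}\label{sec:F1}

Without labels, we remove a column when we find a zero in it, and we follow pointers to find further zeros. As in \cite{MS}, a walk must pay for its steps by removing columns.

\begin{algorithm}[H]
\caption{One-sided error algorithm for $F$}\label{alg:F1}
\begin{algorithmic}[1]
\While{$|\C|\ge2$}
  \State Set $K=4s/|\C|$. Go to a uniformly random cell in the columns of $\C$.
  \Loop\Comment{the \emph{walk}}
    \State Read the current cell. If it is a zero, remove its column from $\C$, if present.
    \State Let $t$ and $k$ be the numbers of cells read and columns removed so far in this walk.
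    \State If $t\ge Kk$ or the pointer is null, end the walk. Otherwise follow the pointer.
  \EndLoop
\EndWhile
\State If $\C=\{j\}$, output \textsc{Verify}$(j)$. Otherwise output $0$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:F1}}

\begin{claim}\label{clm:walk}
On a $1$-input, the marked column stays in $\C$, and every round has $\E[X]\ge N/(32r)$.
\end{claim}

\begin{proof}
Only columns with a zero are removed, so the marked column stays. Hence, at the start of a round, exactly $N-1$ cells of the chain lie in columns of $\C$. Call them \emph{live}. A live cell is \emph{good} if the walk started there would read the last cell of the chain, and \emph{bad} otherwise.

The walk from a bad cell ends with $t\ge Kk$. It therefore reads a stretch of the chain in which at most a $1/K$ fraction of the cells are live. Take the stretch of the first bad cell, then that of the first bad cell beyond this stretch, and so on. These stretches are disjoint and contain all the bad cells, so at most $s/K=N/4$ cells are bad.

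Thus there are $g\ge N-1-N/4\ge N/4$ good cells. The walk from the $i$-th last of them removes at least $i$ columns. Each is the starting cell with probability $1/(rN)$, so
\[
\E[X]\ \ge\ \frac{1+2+\dots+g}{rN}\ \ge\ \frac{N}{32r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F1}]
A walk continues only while $t<Kk$, so $Q\le1+4sX/N$. On a $1$-input, Claim~\ref{clm:walk} then gives $\E[Q]\le(32r+4s)\E[X]/N$. By Claim~\ref{clm:drift}, the rounds isolate the marked column after at most $B=(32r+4s)H_s$ queries in expectation. Cut the algorithm off, with output $0$, if the rounds are about to exceed $3B$ queries. By Markov's inequality it accepts each $1$-input with probability at least $2/3$. It never accepts a $0$-input.
\end{proof}

\section{Zero error query complexity of $F$}\label{sec:F0}

We return to the biased coin of Algorithm~\ref{alg:G}, with a different expensive operation. Call a column \emph{heavy} if it has more than $\sqrt r$ zeros, and \emph{light} otherwise. For a light column $a$, start at each of its zeros and follow pointers until $s$ cells have been read or a null pointer is met. The \emph{span} $S(a)$ is the set of columns in which a zero is seen in this way, starting cells included. For a heavy column $a$, define $S(a)$ to be the set of all columns. In either case $T=r+s\sqrt r$ queries suffice to read $a$ and compute $S(a)$.

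\begin{algorithm}[H]
\caption{Zero-error algorithm for $F$}\label{alg:F0}
\begin{algorithmic}[1]
\While{$\C\ne\emptyset$}
  \State Draw $a,b\in\C$ uniformly and independently.
  \State Toss a coin that shows heads with probability $1/(T+1)$.
  \If{tails} probe $a$.
  \Else
    \State Read columns $a$ and $b$, and compute $S(a)$ and $S(b)$.
    \State If some $j\in\{a,b\}$ has no zero, output \textsc{Verify}$(j)$ and halt.
    \State If $b\notin S(a)$ and $a\notin S(b)$, output $0$ and halt.\label{line:reject}
    \State If $a$ is light, remove $S(a)$ from $\C$.
  \EndIf
\EndWhile
\State Output $0$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:F0}}

\begin{proof}[Proof of Lemma~\ref{lem:F0}]
Consider a $1$-input. Only columns with a zero are removed, so $\C$ never becomes empty. If $a$ and $b$ both have zeros, the chain visits both, and the one visited first has the other in its span. This includes the case $a=b$. So line~\ref{line:reject} does not reject, and the algorithm never errs.

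Now take any input. A round has $\E[Q]\le3T/(T+1)$. Let $p=\Pr[b\in S(a)]$, which also equals $\Pr[a\in S(b)]$. We bound $\E[X]$ in two ways.

First, with probability at least $1-2p$ neither column is in the span of the other, and then heads makes the algorithm halt. Hence $\E[X]\ge(1-2p)N/(T+1)$.

Second, every $a$ satisfies $\E[X\mid a]\ge|S(a)\cap\C|/(T+1)$. For light $a$, this is the contribution of heads. For heavy $a$, the probe contributes at least $\frac{T}{T+1}\cdot\frac1{\sqrt r}\ge\frac{s}{T+1}$. Averaging over $a$ gives $\E[X]\ge pN/(T+1)$.

Since $\max\{1-2p,\,p\}\ge1/3$, we get $\E[X]\ge N/(3(T+1))$. Claim~\ref{clm:drift} applies with $c=9T$, and so $R_0(F)\le9TH_s+r+s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha and J.~Smotrovs.
Separations in query complexity based on pointer functions.
\emph{J. ACM}, 64(5):32, 2017. arXiv:1506.04719.

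\bibitem{AIK}
A.~Ambainis, J.~Iraids and M.~Kokainis.
Near-optimal separations of certificate complexity from randomized and quantum query complexity.
arXiv:2609.11664, 2026.

\bibitem{BK}
S.~Ben-David and R.~Kothari.
Randomized query complexity can beat certificate complexity.
arXiv:2609.15063, 2026.

\bibitem{BI}
M.~Blum and R.~Impagliazzo.
Generic oracles and oracle classes.
In \emph{FOCS}, pages 118--126, 1987.

\bibitem{DJW}
B.~Doerr, D.~Johannsen and C.~Winzen.
Multiplicative drift analysis.
\emph{Algorithmica}, 64(4):673--697, 2012.

\bibitem{GPW}
M.~G\"o\"os, T.~Pitassi and T.~Watson.
Deterministic communication vs.\ partition number.
ECCC TR15-050, 2015.

\bibitem{HH}
J.~Hartmanis and L.~A. Hemachandra.
One-way functions, robustness, and the non-isomorphism of NP-complete sets.
In \emph{Structure in Complexity Theory}, 1987.

\bibitem{KUW}
R.~M. Karp, E.~Upfal and A.~Wigderson.
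The complexity of parallel search.
\emph{J. Comput. Syst. Sci.}, 36(2):225--253, 1988.

\bibitem{MRS}
S.~Mukhopadhyay, J.~Radhakrishnan and S.~Sanyal.
Separation between deterministic and randomized query complexity.
\emph{SIAM J. Comput.}, 47(4):1644--1666, 2018.

\bibitem{MS}
S.~Mukhopadhyay and S.~Sanyal.
Towards better separation between deterministic and randomized query complexity.
In \emph{FSTTCS}, 2015. arXiv:1506.06399.

\bibitem{Nis}
N.~Nisan.
CREW PRAMs and decision trees.
\emph{SIAM J. Comput.}, 20(6):999--1007, 1991.

\bibitem{RS}
J.~Radhakrishnan and S.~Sanyal.
The zero-error randomized query complexity of the pointer function.
arXiv:1607.01684, 2016.

\bibitem{SW}
M.~Saks and A.~Wigderson.
Probabilistic Boolean decision trees and the complexity of evaluating game trees.
In \emph{FOCS}, pages 29--38, 1986.

\bibitem{Tar}
G.~Tardos.
Query complexity, or why is it difficult to separate $\mathrm{NP}^A\cap\mathrm{coNP}^A$ from $\mathrm{P}^A$ by random oracles $A$?
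\emph{Combinatorica}, 9(4):385--392, 1989.

\end{thebibliography}
\end{document}
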